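\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\CT{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\hgt}{\operatorname{ht}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The maximal number of solutions]{The maximal number of solutions to almost every linear equation in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest number of solutions to $a_1x_1+a_2x_2+a_3x_3=0$ in a set of $n$ integers is $(\gamma_{a_1,a_2,a_3}+o(1))n^2$. We determine $\gamma_{a_1,a_2,a_3}$ exactly whenever the coefficients are pairwise coprime and two of them exceed an absolute constant in size. It is the maximum of an explicit piecewise quadratic function of four variables. This gives the asymptotically maximal number of affine copies of all but finitely many three-point patterns. Without assuming pairwise coprimality, we determine $\gamma_{a_1,a_2,a_3}$ for a set of triples of density one. In all these cases the constant is rational and is attained by an explicit union of arithmetic progressions.
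\end{abstract}
\maketitle

\section{Introduction}

How many solutions can the equation
\begin{equation}\label{eq:main}
a_1x_1+a_2x_2+a_3x_3=0
\end{equation}
have in a set of $n$ integers? Throughout, the $a_i$ are nonzero integers with $\gcd(a_1,a_2,a_3)=1$. We put $\alpha_i=|a_i|$, order the variables so that $\alpha_1\le\alpha_2\le\alpha_3$, and also write $(a,b,c)=(\alpha_1,\alpha_2,\alpha_3)$. Let $T(A_1,A_2,A_3)$ count the solutions with $x_i\in A_i$, let $T(A)=T(A,A,A)$, and set
\[
\gamma_{a_1,a_2,a_3}=\limsup_{|A|\to\infty}\frac{T(A)}{|A|^2}.
\]

The constant equals $3/4$ when $abc=1$, by classical rearrangement inequalities (see \cite{HL,Lev}). It equals $1/2$ when $abc=2$, by Green and Sisask \cite{GS} and Lev and Pinchasi \cite{LP}. In these cases an interval is optimal. Aaronson \cite{Aa} used a union of three progressions to show that always $\gamma_{a_1,a_2,a_3}\ge1/12$. He also showed that $\gamma_{a_1,a_2,a_3}\to1/12$ for coprime coefficients as $b\to\infty$. Korsky \cite{Ko} gave upper bounds for the translation-invariant equations, which count affine copies of three-point patterns.

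Ran\dj elovi\'c, Shao, Xu, Zhang and Zhou \cite{RSXZZ} proved that $\gamma_{1,1,c}\to1/5$, and they expressed every $\gamma_{a_1,a_2,a_3}$ as a supremum of finite optimization problems. To state this, let $G(u,v,w)$ be the symmetric function of $u,v,w\ge0$ given by
\[
G(u,v,w)=\begin{cases}uv&\text{if }w\ge u+v,\\ \frac14(2uv+2vw+2wu-u^2-v^2-w^2)&\text{if }|u-v|\le w\le u+v.\end{cases}
\]
For $g:\Z/q\Z\to\R_{\ge0}$ put
\begin{equation}\label{eq:gammag}
\gamma(g)=\frac1{abc}\sum_{a_1r_1+a_2r_2+a_3r_3\equiv0\ (q)}G\big(ag(r_1),bg(r_2),cg(r_3)\big).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.4, Lemma 1.5]{RSXZZ}}]\label{thm:R}
We have $\gamma_{a_1,a_2,a_3}=\sup\gamma(g)$, the supremum being over all $q$ and all $g$ with $\sum_rg(r)=1$. For each such $g$, the sets $A=\{x\in\Z:|x|\le Ng(x)/2\}$ satisfy $T(A)/|A|^2\to\gamma(g)$ as $N\to\infty$.
\end{theorem}

This leaves open whether the supremum is attained, at which modulus, and what its value is. We answer these questions for almost all equations.

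\begin{definition}\label{def:Gamma}
For $w=(w_0,w_1,w_2,w_3)\in\R_{\ge0}^4$ write $[rst]=G(aw_r,bw_s,cw_t)$. Put $n_0=1$ and $n_i=\alpha_i-1$ for $i=1,2,3$, and let
\[
F(w)=\frac1{abc}\bigg(\sum_{\substack{r\in\{0,1\},\ s\in\{0,2\}\\ t\in\{0,3\}}}n_rn_sn_t[rst]+n_1[011]+n_2[202]+n_3[330]+\sum_{i=1}^3n_i^2[iii]\bigg).
\]
Define $\Gamma(a,b,c)$ to be the maximum of $F(w)$ subject to $\sum_{i=0}^3n_iw_i=1$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $b_0$ such that, if $a_1,a_2,a_3$ are pairwise coprime and $b\ge b_0$, then
\[
\gamma_{a_1,a_2,a_3}=\Gamma(a,b,c).
\]
In particular $\gamma_{a_1,a_2,a_3}$ is rational, does not depend on the signs of the coefficients, and is attained in Theorem \ref{thm:R} at $q=abc$.
\end{theorem}

If $w$ is the maximizer, the corresponding set consists of the multiples of $abc$ in $[-w_0N,w_0N]$ and, for each $i$, the other multiples of $abc/\alpha_i$ in $[-w_iN,w_iN]$. Some hypothesis on the size of the coefficients is necessary, because \cite[Theorem 1.7]{RSXZZ} gives $\gamma_{1,-1,3}\ge47/122>5/13=\Gamma(1,1,3)$. We do not compute $b_0$, and our results say nothing new about small cases such as $x+y=3z$ or $x+2y=3z$.

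For coprime $a\le b$, the affine copies of $\{0,a,a+b\}$ are the nonconstant solutions of $bx+ay=(a+b)z$. Theorem \ref{thm:main} therefore answers, for all but finitely many patterns, the question that Ganguly asked for $\{0,1,3\}$ (see \cite{Aa,Ko}).

\begin{corollary}\label{cor:pattern}
For all but finitely many coprime pairs $1\le a\le b$, the maximal number of affine copies of $\{0,a,a+b\}$ in a set of $n$ integers is $(\Gamma(a,b,a+b)+o(1))n^2$. For example, for all large $b$,
\[
\gamma_{1,b,\pm(b+1)}=\frac{b^6+3b^5-19b^4+13b^3-5b^2+17b+4}{4(3b^6-9b^5+2b^4+3b^3+4b^2+3b+1)}.
\]
\end{corollary}

For this last family, the upper bound recorded in \cite[Section 4]{RSXZZ} was $1/12+O((\log b)^{-\delta})$ for some $\delta>0$.

To treat coefficients with common factors, let $\phi(s)=G(s,\frac13,\frac13)$. Thus $\phi'(s)=(\frac13-\frac s2)_+$ and $0\le\phi\le\frac19$. For $I\subset\{1,2,3\}$ put
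\[
V_I=\max_{t\ge0}\Big(\sum_{i\in I}\frac{\phi(\alpha_it)}{\alpha_i}-\frac t6\Big),
\]
and let $t_I$ be the maximizer. So $t_\emptyset=V_\emptyset=0$, and otherwise $\sum_{i\in I}\phi'(\alpha_it_I)=1/6$. Explicitly, $(t_i,V_i)=(\frac1{3\alpha_i},\frac1{36\alpha_i})$, and for $i<j$,
\begin{equation}\label{eq:tV}
\begin{aligned}
(t_{ij},V_{ij})&=\begin{cases}\big(\frac1{\alpha_i+\alpha_j},\frac1{4(\alpha_i+\alpha_j)}\big)&\text{if }\alpha_j\le2\alpha_i,\\ \big(t_i,V_i+\frac1{9\alpha_j}\big)&\text{otherwise},\end{cases}\\
(t_{123},V_{123})&=\begin{cases}\big(\frac5{3(a+b+c)},\frac{25}{36(a+b+c)}\big)&\text{if }3c\le2(a+b),\\ \big(t_{12},V_{12}+\frac1{9c}\big)&\text{otherwise}.\end{cases}
\end{aligned}
\end{equation}

Let $\ell=\lcm(a,b,c)$ and $q=\ell^2$, and for $r\in\Z/q\Z$ put $I(r)=\{i:\ell\mid a_ir\}$. Consider the functions $g:\Z/q\Z\to\R$ that depend only on $\gcd(r,q)$ and vanish when $I(r)=\emptyset$. In each term of \eqref{eq:gammag} with all $I(r_i)$ nonempty, replace $G$ by the quadratic polynomial that represents it at the point $(at_{I(r_1)},bt_{I(r_2)},ct_{I(r_3)})$. (For the triples below there is only one such polynomial.) The sum of these terms is an explicit quadratic form $Q(g)$ with rational coefficients.

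\begin{theorem}\label{thm:almost}
For all but $o(X^3)$ of the triples with $c\le X$, the form $Q$ is strictly concave on the hyperplane $\sum_rg(r)=1$, and $\gamma_{a_1,a_2,a_3}$ is its maximum on this hyperplane. In particular $\gamma_{a_1,a_2,a_3}$ is rational, is found by solving one linear system, and is attained in Theorem \ref{thm:R} at $q=\ell^2$.
\end{theorem}

The proofs also give the exact rate in Aaronson's theorem. Put $\Delta_{ij}=V_{ij}-V_i-V_j$ and $\Delta_{123}=V_{123}-\sum_{i<j}V_{ij}+\sum_iV_i$.

\begin{theorem}\label{thm:asymp}
If $\gcd(a_i,a_j)\le K$ for all $i\ne j$, then
\[
\gamma_{a_1,a_2,a_3}=\frac1{12}+\sum_{i<j}\gcd(a_i,a_j)\Delta_{ij}+\Delta_{123}+\frac{G(a,b,c)}{3abc}+O_K(b^{-2}).
\]
In particular $\gamma_{a_1,a_2,a_3}-1/12\asymp_K1/b$ for large $b$.
\end{theorem}

\subsection*{Organization of the paper}
Section \ref{sec:outline} sets up notation and outlines the proof. Section \ref{sec:global} shows that a nearly optimal set is close to three progressions. It builds on the decomposition of Green and Sisask \cite{GS} and on Aaronson's argument \cite{Aa}, whose case of equality we analyze. Section \ref{sec:local} shows that the problem is strictly concave near such sets. Section \ref{sec:frames} compares the possible relative positions of the three progressions and proves Theorem \ref{thm:asymp}. Theorems \ref{thm:main} and \ref{thm:almost} are proved in Sections \ref{sec:main} and \ref{sec:almost}, and Corollary \ref{cor:pattern} in Section \ref{sec:comp}.

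\section{Proof outline}\label{sec:outline}

We first rewrite Theorem \ref{thm:R} in a form that is invariant under dilation. Call $f:\Q\to\R$ \emph{admissible} if, for some integer $m\ge1$, it vanishes outside $m^{-1}\Z$ and has period $m$. Put
\[
\int f=\frac1m\sum_{x\in\Q/m\Z}f(x),\qquad\|f\|_1=\int|f|.
\]
This does not depend on $m$, and a coset of $\rho\Z$ has measure $\mu(\rho\Z)=1/|\rho|$. All our integrals are finite sums.

Let $\Pi\subset\Q^3$ be the plane \eqref{eq:main}. We integrate over $\Pi$ using any two of $a_1x_1,a_2x_2,a_3x_3$ as coordinates. We integrate over the line $\Pi_i(x)=\{\mathbf x\in\Pi:x_i=x\}$ using $a_jx_j$ as the coordinate, for either $j\ne i$. These choices do not affect the result, and for $i\ne j$ we have
\begin{equation}\label{eq:fubini}
\int_\Pi\alpha_i\Phi=\int\Big(\int_{\Pi_i(x)}\Phi\Big)dx,\qquad\int_{\Pi_i(x)}\alpha_jf(x_j)=\int f.
\end{equation}

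A \emph{profile} is a nonnegative admissible function $g$. It is \emph{normalized} if $\int g=1$. Define
\[
\CT(g)=\int_\Pi G\big(\alpha_1g(x_1),\alpha_2g(x_2),\alpha_3g(x_3)\big).
\]
Since $\mu(\Pi\cap\Z^3)=1/(abc)$, a profile supported on $\Z$ with period $q$ has $\CT(g)=\gamma(g)/q^2$ and $\int g=\sum_rg(r)/q$. Both $\CT(g)$ and $\int g$ are unchanged by the dilation $g(x)\mapsto g(\rho x)/\rho$, for rational $\rho>0$. Hence Theorem \ref{thm:R} says that
\[
\gamma_{a_1,a_2,a_3}=\sup\{\CT(g):g\text{ a normalized profile}\}.
\]
The function $G$ is $C^1$, nondecreasing and homogeneous of degree two. Its partial derivatives are $G_1(u,v,w)=\min\{v,w,\frac12(v+w-u)_+\}$ and the symmetric expressions. So $\frac d{ds}\CT(g+sh)=\int D_{g+sh}\,h$, where
\[
D_g(x)=\sum_{i=1}^3\int_{\Pi_i(x)}G_i\big(\alpha_1g(x_1),\alpha_2g(x_2),\alpha_3g(x_3)\big).
\]

\subsection*{Conventions}
We fix $K$ and work along a sequence of triples with $\gcd(a_i,a_j)\le K$ for $i\ne j$ and $b\to\infty$. All objects vary along the sequence, $o(1)$ refers to it, and implied constants may depend on $K$. We pass to subsequences freely, and statements are meant for all late enough terms.

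Let $\Lambda=\{e\in\Z^3:e_1+e_2+e_3=0\}$ and $\mathbf a^e=a_1^{e_1}a_2^{e_2}a_3^{e_3}$. For coprime $u,v$ let $\hgt(u/v)=\max(|u|,|v|)$. A nonzero $e\in\Lambda$ has $e_2\ne0$ or $e_3\ne0$, and only a bounded factor can cancel in $\mathbf a^e$. So
\begin{equation}\label{eq:height}
\hgt(\mathbf a^e)\gg_eb\qquad(0\ne e\in\Lambda).
\end{equation}

\begin{definition}
A \emph{frame} is a triple $C=(C_1,C_2,C_3)$ of cosets $C_i=\tau_i+a_i^{-1}\Z$ with $\tau\in\Pi$. It is \emph{concurrent} if $C_1\cap C_2\cap C_3\ne\emptyset$. The frame with $\tau=0$ is denoted by $L=(L_1,L_2,L_3)$. Given $C$, put
\[
I(x)=\{i:x\in C_i\},\qquad g_C(x)=t_{I(x)},\qquad\tilde g_C=g_C\Big/\int g_C.
\]
A profile $g$ is \emph{close to $C$} if it is normalized and $g=(1+o(1))g_C$ uniformly on $\Q$.
\end{definition}

If $\mathbf x\in\Pi$ and two of the conditions $x_i\in C_i$ hold, then so does the third. By the Chinese remainder theorem, a frame whose cosets meet pairwise is concurrent. The proof rests on three propositions.

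\begin{proposition}\label{prop:close}
Let $g$ be a normalized profile with $\CT(g)\ge1/12-o(1)$. Along a subsequence, there are a frame $C$ and a profile $g'$ close to $C$ with $\CT(g')\ge\CT(g)$.
\end{proposition}

\begin{proposition}\label{prop:concave}
Let $g$ and $g+h$ be normalized profiles, both lying between $\frac{19}{20}g_C$ and $\frac{21}{20}g_C$. Then, with $\|h\|^2=\int h^2/g_C$ (integrated over the support of $g_C$),
\[
\CT(g+h)\le\CT(g)+\int D_g\,h-\frac1{14}\|h\|^2.
\]
\end{proposition}

\begin{proposition}\label{prop:value}
Let $S=G(a,b,c)/(9abc)$, let $\nu(C)$ be the number of $i$ with $\Pi\cap C_i^3\ne\emptyset$, and put
\[
W(C)=\int V_{I(x)}\,dx+\nu(C)S.
\]
Then $\CT(\tilde g_C)=W(C)+O(b^{-2})$, and $\CT(g)\le W(C)+O(b^{-2})$ for every $g$ close to $C$.
\end{proposition}

Proposition \ref{prop:close} localizes the problem. Proposition \ref{prop:value}, with an extra argument when $c/b\to\infty$, lets us assume that the frame is concurrent. Proposition \ref{prop:concave} then lets us average $g$ without decreasing $\CT(g)$. This last step involves no error term, which is why we obtain exact values.

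\section{Reducing to three progressions}\label{sec:global}

We use the Balog--Szemer\'edi--Gowers theorem and the Pl\"unnecke--Ruzsa inequalities (see \cite{TV}), together with the following results on finite sets of integers.
\begin{itemize}
\item \cite[Lemma 2]{LP}: $T(A_1,A_2,A_3)\le G(|A_1|,|A_2|,|A_3|)+1$.
\item \cite[Theorem 2]{Bu}: for coprime $u,v$ we have $|u\cdot B+v\cdot B|\ge(|u|+|v|)|B|-o_{u,v}(|B|)$ as $|B|\to\infty$.
\item A special case of \cite[Theorem 1.1]{SX}: let $|X|=|Y|=k\to\infty$, and suppose that all but $o(k^2)$ pairs in $X\times Y$ have their sum in a set of size $2k$. Then $X$ and $Y$ differ in $o(k)$ elements from progressions of length $k$ with the same common difference.
\end{itemize}

\begin{lemma}\label{lem:L1}
Let $g$ be a normalized profile with $\CT(g)\ge1/12-o(1)$. Along a subsequence, $\CT(g)=1/12+o(1)$ and, after a dilation, there is a frame $C$ with $\|g-\sum_i\frac1{3\alpha_i}1_{C_i}\|_1=o(1)$.
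\end{lemma}

\begin{proof}
Dilate so that $g$ is supported on $\Z$, with period $q$. Let $A=\{x\in\Z:|x|\le Ng(x)/2\}$ and $n=|A|$. We take $N$ so large, in terms of the triple and $g$, that $q=o(n)$ and $T(A)=(\CT(g)+o(1))n^2$. By Bukh's theorem we may also require that
\begin{equation}\label{eq:bukh}
|B+\mathbf a^e\cdot B|\ge\hgt(\mathbf a^e)|B|\quad\text{whenever }B\subset A,\ |B|\ge\sqrt n,\ e\in\Lambda,\ \max|e_i|\le b.
\end{equation}

\emph{Step 1: decomposition.} As in \cite{GS}, we remove structured pieces one at a time. Suppose that $B_1,\dots,B_m$ have been chosen, and let $R_m=A\setminus(B_1\cup\dots\cup B_m)$. Pass to a subsequence on which the additive energy satisfies $E(R_m)/n^3\to\eps_m$. If $\eps_m=0$, stop. Otherwise the Balog--Szemer\'edi--Gowers theorem gives $B_{m+1}\subset R_m$ with $|B_{m+1}|\gg_{\eps_m}n$ and $|B_{m+1}+B_{m+1}|\ll_{\eps_m}n$.

After a diagonal argument we have finitely or countably many pieces, and all the ratios $|B_s|/n$ and $T(B_r,B_s,B_t)/n^2$ converge. The pieces are disjoint, so $\eps_m\to0$ if there are infinitely many. By Cauchy--Schwarz, at most $3E(R_m)^{1/4}n^{5/4}$ solutions in $A$ have a coordinate in $R_m$.

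Consider sequences of sets $X\subset\Q$ with $|X|\asymp n$ and $|X+X|=O(n)$, the constants depending on the sequence. Write $X\sim Y$ if $|X+Y|=O(n)$. By the Pl\"unnecke--Ruzsa inequalities, this is an equivalence relation and $X\sim-X$. The group $\Lambda$ acts on the classes by $X\mapsto\mathbf a^e\cdot X$. By \eqref{eq:height} and \eqref{eq:bukh}, it acts freely on the orbit of each $B_s$.

Suppose that $T(B_r,B_s,B_t)\gg n^2$. Then $a_1\cdot B_r$ meets some translate of $-a_2\cdot B_s$ in $\gg n$ points, and both sets are equivalent to this intersection. By symmetry, $a_1\cdot B_r\sim a_2\cdot B_s\sim a_3\cdot B_t$.

\emph{Step 2: three pieces carry everything.} Take as vertices the classes in the orbits of the $B_s$. Give a vertex $v$ the weight $p_v=\sum_{B_s\in v}\lim|B_s|/n$, so that $\sum p_v\le1$. Call $(u,v,w)$ \emph{active} if $a_1\cdot u=a_2\cdot v=a_3\cdot w$, and join two vertices if they lie in a common active triple. As the action is free, this graph is a disjoint union of triangular lattices, and each edge lies in exactly one active triple.

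We have
\[
G(x,y,z)\le\tfrac14(xy+yz+zx),
\]
with equality only if $x=y=z$ or two of the variables vanish. Indeed, four times the difference is $\frac12((x-y)^2+(y-z)^2+(z-x)^2)$ when the triangle inequalities hold, and is at least $x^2-xy+y^2$ when $z\ge x+y$.

Following \cite{Aa}, colour the graph properly with three colours, of total weights $N_1,N_2,N_3$. Use the first $m$ pieces and let $m\to\infty$. By Step 1 and \cite[Lemma 2]{LP},
\[
\limsup\frac{T(A)}{n^2}\le\sum_{\text{active}}G(p_u,p_v,p_w)\le\frac14\sum_{\text{edges}}p_up_v\le\frac{N_1N_2+N_2N_3+N_3N_1}4\le\frac1{12}.
\]
So $\CT(g)=1/12+o(1)$ and equality holds throughout. Hence $N_1=N_2=N_3=1/3$, and any two vertices of positive weight and different colours are adjacent. Also, an active triple with two positive weights has three.

Choose an active triple $(u,v,w)$ with positive weights. Suppose that another vertex $u'$ has positive weight, say with the colour of $u$. Then $u'$ is adjacent to $v$ and $w$, so these are the only common neighbours of $u$ and $u'$. The active triple containing the edge $u'v$ has a third vertex $w'$, of positive weight and with the colour of $w$. We have $w'\ne w$, since $vw$ lies in only one active triple. But then $w'$ is a third common neighbour of $u$ and $u'$, which is impossible.

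Thus $p_u=p_v=p_w=1/3$. Letting $m\to\infty$ slowly and discarding $o(n)$ elements, we obtain disjoint $A_1,A_2,A_3\subset A$ with
\[
|A_i|=2k=(1/3+o(1))n,\qquad T(A_1,A_2,A_3)\ge(3-o(1))k^2.
\]

\emph{Step 3: the pieces are progressions.} Let $X_i=a_i\cdot A_i$. Choose nonintegers $\xi_1,\xi_2,\xi_3$ with sum zero such that $\xi_1$ and $\xi_2$ split $X_1$ and $X_2$ into halves. Let $X_i^+$ and $X_i^-$ be the parts of $X_i$ above and below $\xi_i$. A triple in $X_1\times X_2\times X_3$ with sum zero contains a pair from one of
\[
X_1^+\times X_2^-,\qquad X_2^+\times X_3^-,\qquad X_3^+\times X_1^-.
\]
The last two products have $2k^2$ elements in total. So all but $o(k^2)$ pairs in $X_1^+\times X_2^-$ have their sum in $-X_3$.

By \cite{SX}, the sets $X_1^+$ and $X_2^-$ are within $o(k)$ elements of progressions of length $k$ with a common difference $d_3>0$. Any $\delta k$ elements of the sumset of these two progressions have $\gg\delta^2k^2$ representations. So $X_3$ is within $o(k)$ elements of a progression $Q_3$ of length $2k$ and difference $d_3$. Permuting the indices cyclically gives $Q_1,Q_2$, with differences $d_1,d_2$.

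The progression approximating $X_1^+$ has two consecutive terms in $Q_1$, so $d_1\mid d_3$. Likewise $d_2\mid d_1$ and $d_3\mid d_2$, so all the $d_i$ equal some $d$. Two consecutive terms of $Q_i$ lie in $a_i\Z$. Hence $Y_i=a_i^{-1}\cdot Q_i$ is a progression of integers with difference $d/\alpha_i$. It is within $o(n)$ elements of $A_i$, and so there is a solution $\tau\in Y_1\times Y_2\times Y_3$.

By its definition, $A$ satisfies $|(A+q)\setminus A|=O(q)$. For $j\ne i$ the set $(Y_i+q)\cap Y_j$ is contained in a progression of difference $d/\gcd(a_i,a_j)$, so it has $O(1+n/b)$ elements. Therefore $Y_i+q$ meets $Y_i$, and $d/\alpha_i$ divides $q$. It follows that $Y_i$ is equidistributed, up to a total error $O(q)$, among the classes modulo $q$ in $\tau_i+(d/\alpha_i)\Z$. The class $r$ contains $Ng(r)/q+O(1)$ elements of $A$, so
\[
\Big\|g-\sum_i\frac d{3\alpha_i}1_{\tau_i+(d/\alpha_i)\Z}\Big\|_1=o(1).
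\]
Now replace $g(x)$ by $g(dx)/d$.
\end{proof}

\section{Maximizing near a frame}\label{sec:local}

Fix a frame $C$. The sets $P_i=\{x:\min I(x)=i\}$ partition the support of $g_C$. The largest term in $\sum_{i\in I}\phi'(\alpha_it_I)=1/6$ is the one with the least index, and it lies in $[1/18,1/6]$. Hence
\begin{equation}\label{eq:range}
\tfrac13\le\alpha_ig_C(x)\le\tfrac59\qquad(x\in P_i).
\end{equation}
Let $Z_i=\{x\in P_i:\alpha_ig_C(x)=1/3\}$. A coordinate $x_i$ of $\mathbf x\in\Pi$ is \emph{regular} if $x_i\in Z_i$.

The set $\Omega=\Pi\cap(C_1\times C_2\times C_3)$ has measure one. Its three coordinates are pairwise independent, and $x_i$ is uniform on $C_i$, which has measure $\alpha_i$.

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item We have $\mu(C_i\setminus Z_i)=O(\alpha_i/b)$ and $\|g_C-\sum_i\frac1{3\alpha_i}1_{C_i}\|_1=O(1/b)$.
\item Let $\{i,j,k\}=\{1,2,3\}$ and $x\in\Q$. The integral of $\min(\alpha_jg_C(x_j),\alpha_kg_C(x_k))$ over the part of $\Pi_i(x)$ where $x_j,x_k$ are not both regular is $O(1/b)$.
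\item For every profile $g$ and every $x\in\Q$,
\[
D_g(x)=\sum_{i\in I(x)}\phi'(\alpha_ig(x))+O\big(\|g-g_C\|_1+1/b\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $C_i\setminus Z_i$ lies in the intersections of $C_i$ with the other two cosets, so it has measure at most $2K$. This suffices unless $i=1$ and $b\ge2a$, and then $Z_1=C_1$ by \eqref{eq:tV}. The second claim follows using \eqref{eq:range}.

(2) Consider the points with $x_j\in P_r$ and $x_k\in P_s$. If $(r,s)=(j,k)$, the integrand is at most $1$ and (1) applies. Otherwise put $\rho=a_j/a_r$ and $\rho'=a_k/a_s$. The integrand is at most $\min(|\rho|,|\rho'|)$, and the coordinate $a_jx_j$ is confined to a coset of $\rho\Z\cap\rho'\Z$. So the integral is at most $1/\hgt(\rho/\rho')$, which is $O(1/b)$ by \eqref{eq:height}.

(3) The function $G_i$ is $1$-Lipschitz in its other two arguments and is bounded by their minimum. By \eqref{eq:fubini}, replacing $g$ by $g_C$ in those two arguments costs at most $2\|g-g_C\|_1$. By (2) we may then discard the points where they are not both regular. On what remains the integrand is $\phi'(\alpha_ig(x))$. This remaining set has measure $1-O(1/b)$ if $x\in C_i$, and is empty otherwise.
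\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:close}]
Apply Lemma \ref{lem:L1} and put $\theta=\CT(g)$. Then
\[
\eps:=\|g-g_C\|_1+|\theta-1/12|+1/b=o(1).
\]
Let $\eta=\sqrt\eps$, and let $g_1(x)$ be the point of $[(1-\eta)g_C(x),(1+\eta)g_C(x)]$ nearest to $g(x)$. The profiles $g_s=g+s(g_1-g)$, for $0\le s\le1$, satisfy $\|g_s-g_C\|_1\le\eps$. The derivative of $\CT(g_s)-\theta(\int g_s)^2$ is $\int\psi_s\cdot(g_1-g)$, where by Lemma \ref{lem:regular}
\[
\psi_s(x)=\sum_{i\in I(x)}\phi'(\alpha_ig_s(x))-\frac16+O(\eps).
\]
Suppose that $g(x)>g_1(x)$. Then $g_s(x)\ge(1+\eta)g_C(x)$. If $I(x)\ne\emptyset$, compare with the equation defining $t_{I(x)}$: no term has increased, and by \eqref{eq:range} the term of least index has dropped by at least $\eta/6$. So $\psi_s(x)<0$, and this is clear also if $I(x)=\emptyset$. In the same way $\psi_s(x)>0$ if $g(x)<g_1(x)$. The derivative is therefore nonnegative, and $\CT(g_1)\ge\theta(\int g_1)^2$. Take $g'=g_1/\int g_1$.
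\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:concave}]
Put $g_s=g+sh$. The function $s\mapsto\CT(g_s)$ is $C^1$ and piecewise quadratic on $[0,1]$. It suffices to show that its second derivative, where defined, is at most $-\frac17\|h\|^2$.

Only solutions with all coordinates in the support of $g_C$ matter. Write $u_i=\alpha_ig_s(x_i)>0$ and $k_i=\alpha_ih(x_i)$, and let $H$ be the second derivative in $s$ of $G(u_1,u_2,u_3)$. If the $u_i$ satisfy the triangle inequalities, then
\begin{equation}\label{eq:H}
H=k_1k_2+k_2k_3+k_3k_1-\tfrac12(k_1^2+k_2^2+k_3^2).
\end{equation}
Otherwise $H=2k_ik_j$, where $u_i,u_j$ are the two smallest. In both cases the inequality $2k_ik_j\le u_jk_i^2/u_i+u_ik_j^2/u_j$ gives
\[
H\le\sum_iG_i(u_1,u_2,u_3)\frac{k_i^2}{u_i}.
\]
By \eqref{eq:fubini} and Lemma \ref{lem:regular}(2), the solutions with at most one regular coordinate therefore contribute at most $O(1/b)\|h\|^2$ to $\int H$.

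The other solutions lie in $\Omega$. Let $\Omega_0$ be the set of those which have at least two regular coordinates and lie in $P_1\times P_2\times P_3$. Then $\mu(\Omega\setminus\Omega_0)=O(1/b)$. Put $k_i'=k_i1_{u_i\le1}$, so that $k_i'^2\le k_i^2/u_i$. By Cauchy--Schwarz and \eqref{eq:fubini}, for $i\ne j$,
\begin{equation}\label{eq:CS}
\int_{\Omega\setminus\Omega_0}|k_i'k_j'|\le\mu(\Omega\setminus\Omega_0)^{1/2}\int\frac{h^2}{g_s}=O(b^{-1/2})\|h\|^2.
\end{equation}
Suppose that two coordinates are regular. Their values of $u_i$ are at most $0.35$. If the third value exceeds $1$, then $H$ does not involve the third coordinate. So $H\le2\sum_{i<j}|k_i'k_j'|$, and such solutions outside $\Omega_0$ contribute at most $O(b^{-1/2})\|h\|^2$.

On $\Omega_0$, two of the $u_i$ lie in $[0.31,0.35]$, and the third lies in $[0.31,0.59]$ by \eqref{eq:range}. So \eqref{eq:H} holds there. Let $m_i=\int_{P_i}h$. Since $k_i=k_i'$ when $x_i\in P_i$, we get from \eqref{eq:fubini} and \eqref{eq:CS} that
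\[
\int_{\Omega_0}k_ik_j=m_im_j+O(b^{-1/2})\|h\|^2\qquad(i\ne j).
\]
As $m_1+m_2+m_3=\int h=0$, we have $\sum_{i<j}m_im_j\le0$. Finally, given $x_i\in P_i$, the other two coordinates are regular with probability $1-O(1/b)$. Hence by \eqref{eq:range}
\[
\sum_i\int_{\Omega_0}k_i^2\ge(1-o(1))\sum_i\alpha_i\int_{P_i}h^2\ge\Big(\frac13-o(1)\Big)\|h\|^2.
\]
Altogether $\int H\le-(\frac16-o(1))\|h\|^2$.
\end{proof}

We will use Proposition \ref{prop:concave} mainly in the following form.

\begin{lemma}\label{lem:average}
Let $g$ be close to $C$. Partition the support of $g_C$ into finitely many sets with admissible indicator functions, on each of which $g_C$ is constant. Let $\bar g$ be obtained by averaging $g$ on each part. Then $\bar g$ is close to $C$. If $D_{\bar g}$ is constant on each part, then $\CT(g)\le\CT(\bar g)$.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, apply Proposition \ref{prop:concave} at $\bar g$ with $h=g-\bar g$. The linear term vanishes.
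\end{proof}

\section{Comparing frames}\label{sec:frames}

Say that $\mathbf x\in\Pi$ has \emph{type} $(i_1,i_2,i_3)$ if $x_l\in P_{i_l}$ for each $l$. The position $l$ is \emph{fixed} if $i_l=l$.

\begin{lemma}\label{lem:types}
Consider a type with at most one fixed position, and its contribution to $\CT(g_C)$.
\begin{enumerate}
\item The type $(i,i,i)$ contributes $(1+O(1/b))S$ if $\Pi\cap C_i^3\ne\emptyset$, and nothing otherwise. Moreover $\frac1{12c}\le S\le\frac1{9c}$.
\item Any other such type contributes $O(b^{-2})$. It contributes $O(1/(bc))$ if $i_1=3$ or $i_2=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho_l=a_l/a_{i_l}$, and let $\delta>0$ generate the group $\sum_l\rho_l\Z$. The set $\Pi\cap\prod_lC_{i_l}$ is either empty or of measure $\delta/|\rho_1\rho_2\rho_3|$. By \eqref{eq:range} and the bound $G(u,v,w)\le uv$, the integrand on the given type is at most $|\rho_1\rho_2\rho_3|/\max_l|\rho_l|$. So the contribution is at most $\delta/\max_l|\rho_l|$.

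(2) Let $M=\{i_l:i_l\ne l\}$. If $M=\{m\}$, then position $m$ is fixed and the type is $(m,m,m)$. So here $|M|\ge2$. The numerators of the $\rho_l$ have no common factor, so $1/\delta$ is the least common multiple of their denominators. This is $\gg\prod_{m\in M}\alpha_m$. Also $\max|\rho_l|\ge|\rho_3|\ge1$, and $\max|\rho_l|\ge b/a$ if $1\in M$. The contribution is therefore $O(b^{-2})$ if $M=\{1,2\}$, and $O(1/(bc))$ if $3\in M$.

(1) Here $\delta=1/\alpha_i$, so a nonempty $\Pi\cap C_i^3$ has measure $\alpha_i^2/(abc)$. On $Z_i^3$ the integrand is $G(a,b,c)/(9\alpha_i^2)$, and on $P_i^3$ it is at most four times this. Each coordinate is uniform on a coset of index at most $K$ in $C_i$. So it lies outside $Z_i$ with probability $O(1/b)$, which gives the estimate. The bounds on $S$ follow from $\frac34ab\le G(a,b,c)\le ab$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:value}]
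We first compute $\CT(g_C)$. In $\Omega$, a given coordinate is irregular with probability $O(1/b)$, and two are irregular with probability $O(b^{-2})$. If the coordinates other than $x_i$ are regular, the integrand is $\phi(\alpha_ig_C(x_i))\le1/9$. As $\phi(1/3)=1/12$, the solutions with at least two regular coordinates contribute
\begin{equation}\label{eq:mainpart}
\frac1{12}+\sum_i\frac1{\alpha_i}\int_{C_i}\Big(\phi(\alpha_ig_C)-\frac1{12}\Big)+O(b^{-2}).
\end{equation}
Among the remaining solutions, those whose type has at least two fixed positions lie in $\Omega$ and have integrand at most $1$. They contribute $O(b^{-2})$. The rest contribute $\nu(C)S+O(b^{-2})$, by Lemma \ref{lem:types}.

Thus $\CT(g_C)=1/12+O(1/b)$, and $m:=\int g_C=1+O(1/b)$. Consequently $\CT(\tilde g_C)=\CT(g_C)-(m-1)/6+O(b^{-2})$. Inserting \eqref{eq:mainpart} gives
\[
\CT(\tilde g_C)=\sum_i\frac1{\alpha_i}\int_{C_i}\phi(\alpha_ig_C)-\frac16\int g_C+\nu(C)S+O(b^{-2})=W(C)+O(b^{-2}).
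\]

By Lemma \ref{lem:regular}(3), $D_{\tilde g_C}=1/6+O(1/b)$ on the support of $g_C$. Let $g=\tilde g_C+h$ be close to $C$. Then $\int h=0$ and $\|h\|_1\ll\|h\|$, so Proposition \ref{prop:concave} gives
\[
\CT(g)\le\CT(\tilde g_C)+O(\|h\|/b)-\tfrac1{14}\|h\|^2\le\CT(\tilde g_C)+O(b^{-2}).\qedhere
\]
\end{proof}

Put $\sigma=a_1+a_2+a_3$. If $x_0$ lies in all three cosets of a frame, then $\sigma x_0\in\Z$. For any $x\in C_i$, we have $\Pi\cap C_i^3\ne\emptyset$ if and only if $\sigma x\in a_i^{-1}\Z$.

\begin{lemma}\label{lem:path}
Let $\{i,j,k\}=\{1,2,3\}$. If $C_k$ meets both $C_i$ and $C_j$, and $\Pi\cap C_i^3\ne\emptyset$, then $C$ is concurrent.
\end{lemma}

\begin{proof}
Take $x\in C_k\cap C_i$ and $x'\in C_k\cap C_j$. Then $\sigma x+a_j(x'-x)\in\Z$ and $a_i\sigma x\in\Z$, so $a_ia_j(x'-x)\in\Z$. Also $a_k(x'-x)\in\Z$. Thus the denominator of $x'-x$ divides $\gcd(a_k,a_ia_j)$. This divides $\lcm(a_i,a_j)$, because $a_k$ is coprime to $\gcd(a_i,a_j)$. Hence $x'-x\in a_i^{-1}\Z+a_j^{-1}\Z$, so $C_i$ meets $C_j$.
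\end{proof}

\begin{lemma}\label{lem:compare}
If $C$ is concurrent, then $W(C)=W(L)$. Otherwise $W(C)\le W(L)-\frac1{24c}$. If $C_1\cap C_2=\emptyset$, then also $W(C)\le W(L)-\frac1{24b}+\frac2{9c}$.
\end{lemma}

\begin{proof}
By inclusion--exclusion,
\begin{equation}\label{eq:W}
W(C)=\frac1{12}+\sum_{i<j}\mu(C_i\cap C_j)\Delta_{ij}+\mu(C_1\cap C_2\cap C_3)\Delta_{123}+\nu(C)S.
\end{equation}
When nonempty, $C_i\cap C_j$ has measure $\gcd(a_i,a_j)$ and the triple intersection has measure $1$. A concurrent frame has $\nu(C)=3$. This proves the first claim.

From \eqref{eq:tV} we get $\Delta_{ij}\ge1/(24\alpha_j)$ for $i<j$. Next, if $\{i,j,k\}=\{1,2,3\}$, then
\begin{equation}\label{eq:super}
\Delta_{ij}+\Delta_{123}=V_{123}+V_k-V_{ik}-V_{jk}\ge0.
\end{equation}
To see this, test $V_{123}$ at $\max(t_{ik},t_{jk})$ and $V_k$ at $\min(t_{ik},t_{jk})$, and use that $\phi$ is nondecreasing.

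If $C$ is not concurrent, then some pair of its cosets is disjoint, and
\[
W(L)-W(C)\ge\sum_{C_i\cap C_j=\emptyset}\Delta_{ij}+\Delta_{123}+(3-\nu(C))S.
\]
If two pairs are disjoint, this is at least $1/(24c)$ by \eqref{eq:super}. If only one is, then $\nu(C)\le2$ by Lemma \ref{lem:path}, and it is at least $S\ge1/(12c)$. The last claim follows from $\Delta_{123}\ge-2/(9c)$, which holds because $0\le V_{I\cup\{3\}}-V_I\le1/(9c)$ for every $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
By \eqref{eq:W}, the asserted main term is $W(L)$. If the theorem failed, there would be a sequence with $b\to\infty$ and $b^2|\gamma_{a_1,a_2,a_3}-W(L)|\to\infty$. But $\gamma_{a_1,a_2,a_3}\ge\CT(\tilde g_L)=W(L)+O(b^{-2})$. In the other direction, take a normalized $g$ with $\CT(g)\ge\gamma_{a_1,a_2,a_3}-b^{-2}$. Propositions \ref{prop:close} and \ref{prop:value} and Lemma \ref{lem:compare} give $\CT(g)\le W(L)+O(b^{-2})$ along a subsequence, a contradiction. Finally, $1/(24b)\le W(L)-1/12\ll1/b$ by \eqref{eq:tV} and \eqref{eq:super}.
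\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section the coefficients are pairwise coprime. We regard profiles of period $1$ as functions on $\Q/\Z$, and the cosets $C_i$ and $L_i$ as finite subsets of $\Q/\Z$. For such a profile, $\int g=\sum_xg(x)$ and
\begin{equation}\label{eq:discrete}
\CT(g)=\frac1{abc}\sum_{\substack{x,y,z\in\Q/\Z\\a_1x+a_2y+a_3z=0}}G\big(ag(x),bg(y),cg(z)\big).
\end{equation}
Every element of $C_1\times C_2\times C_3$ is now a solution.

The group $L_i$ is cyclic of order $\alpha_i$, and the sum $L_1+L_2+L_3$ is direct. The $L_i$-component of the equation involves only the two variables other than the $i$th, and their coefficients are invertible on $L_i$. Hence the solutions in $L_1\cup L_2\cup L_3$ are of two kinds:
\begin{itemize}
\item all the elements of $L_1\times L_2\times L_3$;
\item for each $i$, the triples in $L_i^3$ whose $i$th coordinate is arbitrary and whose other two coordinates are nonzero and correspond under a fixed permutation of $L_i\setminus\{0\}$.
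\end{itemize}
Let $g_w$ equal $w_0$ at $0$, equal $w_i$ on $L_i\setminus\{0\}$, and vanish elsewhere. This description shows that $\CT(g_w)=F(w)$, and that $D_{g_w}$ is constant on each $L_i\setminus\{0\}$. In particular $\gamma_{a_1,a_2,a_3}\ge\Gamma(a,b,c)$. Note that $\tilde g_L$ is of the form $g_w$.

When $c$ is much larger than $b^2$, the gain in Lemma \ref{lem:compare} is smaller than the error in Proposition \ref{prop:value}. We then move the third coset directly.

\begin{lemma}\label{lem:move}
Suppose that $c/b\to\infty$, and that $C$ is not concurrent but $C_1\cap C_2\ne\emptyset$. If $g$ has period $1$ and is close to $C$, then some profile $g''$ of period $1$, close to $L$, has $\CT(g'')\ge\CT(g)$.
\end{lemma}

\begin{proof}
Write $C_1\cap C_2=\{x_0\}$ and $U=C_1\cup C_2$. The coset $C_3$ meets at most one of $C_1,C_2$, and so it meets $U$ in at most one point. Let $z_0$ be this point if it exists, and any point of $C_3$ otherwise. Define
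\[
g'(x)=g(x_0+x)\quad(x\in L_1\cup L_2),\qquad g'(z)=g(z_0+z)\quad(z\in L_3\setminus\{0\}),
\]
and $g'=0$ elsewhere. Since $c\ge2b$, we have $t_{I\cup\{3\}}=t_I$ for nonempty $I\subset\{1,2\}$. So $g'=(1+o(1))g_L$, and $g_C$ takes its largest value $t_{12}$ at $x_0$. We split the terms $(x,y,z)$ of \eqref{eq:discrete} for $g$ into three families, and compare each with the corresponding family for $g'$ and $L$.

\emph{Family 1: $(x,y)\in C_1\times C_2$.} Then $z\in C_3$. The terms for $g$ and $g'$ agree, except that $g(z_0)$ is replaced by $g'(0)\ge(1-o(1))g(z_0)$. The terms with $z=z_0$ total at most $\frac1c\sum g(x)g(y)\le\frac1c$. So we lose at most $o(1/c)$.

\emph{Family 2: $x\in P_3$ or $y\in P_3$.} Such a type has at most one fixed position, since otherwise $(x,y)\in C_1\times C_2$. By Lemma \ref{lem:types}, this family contributes $(1+o(1))S$ for $g'$, and at most $(1+o(1))S$ for $g$. If $C_3$ meets $U$, then $\Pi\cap C_3^3=\emptyset$ by Lemma \ref{lem:path}, and the contribution for $g$ is only $o(1/c)$.

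\emph{Family 3: $x,y\in U$ and $(x,y)\notin C_1\times C_2$.} Write $x=x_0+x'$ and $y=x_0+y'$. The elements $a_1x'\in L_2$ and $a_2y'\in L_1$ are not both zero, so $z\notin C_3$. Thus $z=x_0+z'$ with $z'\in L_1\cup L_2$, and
\begin{equation}\label{eq:shifted}
a_1x'+a_2y'+a_3z'=-\sigma x_0.
\end{equation}
Each pair $(x',y')$ has at most one such $z'$, and contributes at most $g'(x')g'(y')/c$.

Suppose first that $x',y'$ both lie in $L_1$, or both lie in $L_2$. For $g'$, the pair extends to a solution whose third coordinate is a nonzero element of the same group. Because $c/b\to\infty$, the third argument of $G$ exceeds the sum of the other two. So for $g'$ the pair contributes exactly $g'(x')g'(y')/c$, and nothing is lost.

The remaining pairs have $x'\in L_2\setminus\{0\}$ and $y'\in L_1$. If $z'\in L_1$, then \eqref{eq:shifted} determines $x'$, and these terms total $O(1/(bc))$. If $z'\in L_2\setminus\{0\}$, then \eqref{eq:shifted} determines $y'$. So there are at most $b-1$ such terms, and each is at most $(1+o(1))\beta$, where
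\[
\beta=\frac1{abc}G\Big(\frac a{3b},bt_{12},\frac c{3b}\Big)\le\frac{t_{12}}{3bc}\le\frac1{bc}.
\]
For $g'$ there are $b-1$ solutions with $y'=0$ and $x',z'\in L_2\setminus\{0\}$, each contributing $(1+o(1))\beta$. So we lose at most $o(1/c)$ in this family.

If $C_3$ meets $U$, we conclude that $\int g'=1$ and $\CT(g')\ge\CT(g)+S-o(1/c)$. Otherwise $\int g'=1-(1+o(1))/(3c)$ and $\CT(g')\ge\CT(g)-o(1/c)$. Since $S\ge1/(12c)$ and $\CT(g)=1/12+o(1)$, in both cases $g''=g'/\int g'$ works.
\end{proof}

\begin{proposition}\label{prop:four}
Let $g$ be a normalized profile with $\CT(g)\ge1/12-o(1)$. Along a subsequence, some $g_w$ close to $L$ has $F(w)\ge\CT(g)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:close} we may assume that $g$ is close to a frame $C$. Let $\bar g$ be its average over the cosets of $\Z$. By pairwise coprimality, for each $i$ there is an integer point of $\Pi$ with $i$th coordinate $1$. Translating by it maps $\Pi_i(x)$ to $\Pi_i(x+1)$, and so $D_{\bar g}$ has period $1$. By Lemma \ref{lem:average} we may assume that $g$ has period $1$.

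Pass to a subsequence on which $c/b$ is bounded or tends to infinity. We reduce to the case $C=L$.
\begin{itemize}
\item If $C$ is concurrent with common point $x_0$, replace $g$ by $g(x_0+\cdot)$. This preserves \eqref{eq:discrete}, as $\sigma x_0\in\Z$.
\item If $C$ is not concurrent, and either $c/b$ is bounded or $C_1\cap C_2=\emptyset$, then $\CT(g)<\CT(\tilde g_L)$ by Proposition \ref{prop:value} and Lemma \ref{lem:compare}. Replace $g$ by $\tilde g_L$.
\item In the remaining case apply Lemma \ref{lem:move}.
\end{itemize}
Finally, apply Lemma \ref{lem:average} with the parts $\{0\}$ and $L_i\setminus\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If there is no such $b_0$, then there are a sequence with $b\to\infty$ and normalized profiles $g$ with
\[
\CT(g)>\Gamma(a,b,c)\ge\CT(\tilde g_L)=1/12+o(1).
\]
This contradicts Proposition \ref{prop:four}. After dilation, $g_w$ is a function on $\Z/abc\Z$.

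For rationality, divide the domain of $F$ into rational polytopes on which $F$ is a quadratic with rational coefficients. A maximizer lies in the relative interior of a face, and is a critical point of that quadratic on the affine span of the face. These critical points form a rational affine subspace, on which the quadratic is constant.
\end{proof}

\section{Proof of Theorem \ref{thm:almost}}\label{sec:almost}

By \eqref{eq:tV}, each nonzero $t_I$ is one of the seven numbers $\frac1{3\alpha_i}$, $\frac1{\alpha_i+\alpha_j}$, $\frac5{3(a+b+c)}$. Call a triple \emph{$K$-generic} if its pairwise greatest common divisors are at most $K$, if $c\le Ka$, and if
\begin{equation}\label{eq:generic}
|at\pm bt'\pm ct''|\ge1/K
\end{equation}
for all $t,t',t''$ among these seven numbers and all signs.

Each expression in \eqref{eq:generic} is a homogeneous rational function of $(a,b,c)$ of degree zero. It is not identically zero, since at $a=b=c=1$ it is a signed sum of three numbers from $\{\frac13,\frac12,\frac59\}$. So its zero set has Lebesgue measure zero. Therefore the upper density of the triples failing \eqref{eq:generic} tends to $0$ as $K\to\infty$. The other two conditions fail with upper density $O(1/K)$. It thus suffices to show that, for each $K$, the conclusion holds for all but finitely many $K$-generic triples. We work along a sequence of distinct such triples, so that $b\to\infty$ and $c=O(b)$.

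If $g$ is close to a frame, then $\alpha_ig(x)=\alpha_it_{I(x)}+o(1)$. By \eqref{eq:generic}, the quadratic polynomial that represents $G$ at a solution in the support then depends only on $I(x_1),I(x_2),I(x_3)$. Call a profile \emph{radial} if it is supported on $L_1\cup L_2\cup L_3$, has period $\ell$, and depends only on $\gcd(\ell x,\ell^2)$. Under $r=\ell x$, a radial profile close to $L$ is a function on $\Z/\ell^2\Z$ for which $\gamma(g)=Q(g)$.

\begin{lemma}\label{lem:radial}
Let $g$ be a normalized profile with $\CT(g)\ge1/12-o(1)$. Along a subsequence, some radial $g'$ close to $L$ has $\CT(g')\ge\CT(g)$.
\end{lemma}

\begin{proof}
We may assume that $g$ is close to a frame $C$. If $C$ is not concurrent, then $g'=\tilde g_L$ works, by Proposition \ref{prop:value} and Lemma \ref{lem:compare}. So let $C$ be concurrent.

Let $p$ be the largest divisor of $\ell$ each of whose prime factors divides two of the coefficients. Let $\bar g$ be the average of $g$ over the cosets of $p\Z$. We claim that $D_{\bar g}$ has period $p$. Its $i$th summand is the integral over $\Pi_i(x)$ of $\sum_j\kappa_j(\mathbf x)\bar g(x_j)$, where the $\kappa_j$ depend only on $I(x_1),I(x_2),I(x_3)$ and so are $\Z^3$-periodic. If $\{i,j,k\}=\{1,2,3\}$, then $\gcd(a_jp,a_k)$ divides $p$. So $\Pi$ has an integer point whose $i$th coordinate is $p$ and whose $j$th coordinate is a multiple of $p$. Translating by it shows that the terms involving $\bar g(x_i)$ and $\bar g(x_j)$ have period $p$ in $x$. Exchanging $j$ and $k$ deals with the last term. By Lemma \ref{lem:average} we may now assume that $g$ has period $p$.

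Every prime factor of $p$ divides exactly two coefficients, so $\gcd(\sigma,p)=1$. We may therefore shift a common point $x_0$ of the $C_i$ by an integer so that $\sigma x_0\in p\Z$. Then $(x_0,x_0,x_0)\in\Pi+p\Z^3$. So $g(x_0+\cdot)$ is close to $L$ and has the same value of $\CT$.

Regard this profile as a function on $\Z/\ell^2\Z$. Multiplication by a unit preserves \eqref{eq:gammag} and $g_L$. By Proposition \ref{prop:concave}, averaging over the units does not decrease $\CT$, and the average is radial.
\end{proof}

The normalized radial profiles form a compact set containing $\tilde g_L$. Arguing by contradiction as before, Lemma \ref{lem:radial} shows that the maximum of $\CT$ on this set is $\gamma_{a_1,a_2,a_3}$ for all but finitely many $K$-generic triples. Applying the lemma to a maximizer, we find along a subsequence a radial maximizer close to $L$. It is a local maximum of $Q$ on the hyperplane $\sum_rg(r)=1$. By Proposition \ref{prop:concave}, the quadratic $Q$ is strictly concave on that hyperplane near this point, and hence on all of it. So the point is the unique critical point of $Q$ there and gives its global maximum. Thus no infinite sequence of $K$-generic triples can consist of exceptions, and Theorem \ref{thm:almost} follows. \qed

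\section{Computation of $\gamma_{1,b,\pm(b+1)}$}\label{sec:comp}

The first claim of Corollary \ref{cor:pattern} follows from Theorem \ref{thm:main}, since $a,b,a+b$ are pairwise coprime and the sets in Theorem \ref{thm:R} can be adjusted to have any large size.

Now let $a=1$ and $c=b+1$, and put $x=w_0$, $y=(b-1)w_2$, $z=bw_3$, so that $x+y+z=1$. By Proposition \ref{prop:four}, for large $b$ the function $F$ has a maximizer near $x=y=z=1/3$. Near that point the arguments of $[023]$ satisfy the triangle inequalities, while
\begin{gather*}
[000]=bw_0^2,\qquad[020]=bw_0w_2,\qquad[003]=cw_0w_3,\\
[202]=cw_2^2,\qquad[222]=bw_2^2,\qquad[330]=[333]=bw_3^2.
\end{gather*}
Substituting into Definition \ref{def:Gamma} and eliminating $x$, we obtain
\[
4b(b+1)F=b(5-b)+2\lambda_1y+2\lambda_2z-\kappa_1y^2-2\kappa_0yz-\kappa_2z^2,
\]
where $\lambda_1=b(2b-3)$, $\lambda_2=(2b-1)(b-1)$ and
\[
\kappa_0=2b^2-2b+1,\qquad\kappa_1=\frac{4b^3-8b^2+b-4}{b-1},\qquad\kappa_2=\frac{4b^3-4b^2-3b-1}b.
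\]
The maximizer is the critical point of this quadratic, so
\[
4b(b+1)\,\Gamma(1,b,b+1)=b(5-b)+\frac{\kappa_2\lambda_1^2-2\kappa_0\lambda_1\lambda_2+\kappa_1\lambda_2^2}{\kappa_1\kappa_2-\kappa_0^2}.
\]
The last fraction equals
\[
b(b-1)\,\frac{4b^6-16b^5+15b^4+2b^3-b^2-6b+1}{3b^6-9b^5+2b^4+3b^3+4b^2+3b+1}.
\]
Dividing by $4b(b+1)$ gives the formula in Corollary \ref{cor:pattern}. \qed

\end{document}
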